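\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp regularity of the hyperbolic radius]
{Sharp boundary regularity in the Loewner-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^n$, $n\geq3$, be a bounded domain, $u_\Omega$ the
maximal solution of $\Delta u=n(n-2)u^{(n+2)/(n-2)}$, and
$v_\Omega=u_\Omega^{-2/(n-2)}$ the hyperbolic radius, extended by zero to
$\pa\Omega$. For $1\leq k<n$ and every modulus of continuity $\omega$, we
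prove that $v_\Omega\in C^{k,\omega}(\overline\Omega)$ if and only if
$\Omega$ is of class $C^{k,\omega}$. No Dini condition is needed, so that
$C^2$ and $C^{1,1}$ are included. For $k=n$ we find the exact loss in the
modulus. The proof rests on a pointwise estimate, valid in rough open sets,
which bounds the derivatives of $v_\Omega$ by those of any Lipschitz function
comparable to the distance to the boundary. This estimate also gives Sobolev
regularity up to order $n+1$, and a characterization of uniform
rectifiability.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Omega$ be a nonempty open subset of $\RR^n$, $n\geq3$, with
$\Omega\neq\RR^n$, and let $d(x)=\dist(x,\pa\Omega)$. The equation
\begin{equation}\label{eq:LN}
-\Delta u+n(n-2)u^{\frac{n+2}{n-2}}=0
\end{equation}
has a maximal nonnegative solution $u_\Omega$. It is the decreasing limit of
the solutions $u_D$ which blow up on $\pa D$, as the smooth open sets
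$D\Subset\Omega$ exhaust $\Omega$; see \cite{LN}. We study the
\emph{hyperbolic radius}
\[
v=v_\Omega:=u_\Omega^{-2/(n-2)},
\]
which we set equal to zero on $\pa\Omega$. Kichenassamy \cite{K} proved that
$v\in C^{2,\alpha}(\overline\Omega)$ when $\Omega$ is bounded and of class
$C^{2,\alpha}$, $0<\alpha<1$.

A \emph{modulus} is a bounded, continuous, concave, nondecreasing function
$\omega$ on $[0,\infty)$ which vanishes at $0$ and nowhere else. We write
$C^{k,\omega}(\overline\Omega)$ for the restrictions to $\overline\Omega$ of
the $C^k$ functions on $\RR^n$ whose derivatives of order $k$ have modulus of
continuity at most $C\omega$. If $\omega$ is a modulus, so is
\[
\omega^*(t):=t\int_t^\infty\frac{\omega(s)}{s^2}\,ds
=\int_1^\infty\frac{\omega(ts)}{s^2}\,ds\ \geq\ \omega(t).
\]

\begin{theorem}\label{th:1}
Let $\Omega$ be a bounded domain, $\omega$ a modulus and $1\leq k\leq n$.
\begin{enumerate}
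\item If $\Omega$ is of class $C^{k,\omega}$ and $k<n$, then
$v\in C^{k,\omega}(\overline\Omega)$. For $k=2$,
\[
v(x)=2d(x)-d(x)^2\,[H+O(\omega(d(x)))]\quad\text{as }d(x)\to0,
\]
the mean curvature $H$ being taken at the boundary point nearest to $x$.
\item If $\Omega$ is of class $C^{n,\omega}$, then
$v\in C^{n,\omega^*}(\overline\Omega)$.
\item If $v\in C^{k,\omega}(\overline\Omega)$, then $\Omega$ is of class
$C^{k,\omega}$.
\item For every $\omega$ there is a bounded $C^{n,\omega}$ domain for which
$v\in C^{n,\tilde\omega}(\overline\Omega)$ implies
$\tilde\omega\geq c\,\omega^*$ near $0$, for some $c>0$.
\end{enumerate}
\end{theorem}

In particular, $v$ and $\pa\Omega$ belong simultaneously to each of the classes
\[
C^k\ \ (1\leq k\leq n),\qquad
C^{k,\alpha}\ \ (1\leq k\leq n,\ 0<\alpha<1),\qquad
C^{k,1}\ \ (1\leq k<n),
\]
and this equivalence fails for $C^{n,1}$.

Behind Theorem \ref{th:1} is an estimate which requires no smoothness of
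$\pa\Omega$. Let $K\geq1$. We call a locally Lipschitz function $\psi$ on
$\Omega$ \emph{distance-like}, with constant $K$, if
\[
K^{-1}d\leq\psi\leq Kd\quad\text{and}\quad|\nabla\psi|\leq K.
\]
We say that $\Omega$ has \emph{thick complement} if $v\leq Kd$. This holds for
bounded Lipschitz domains, and for complements of Ahlfors regular sets of
dimension $n-1$ (Lemma \ref{lem:thick}). Define the scale-invariant quantity
\[
\cB_m[\psi]:=\sum_{j=1}^m\bigl(d^j|\nabla^{j+1}\psi|\bigr)^{m/j}
\]
and the operator
\[
Tb(x):=\int_\Omega\frac{d(x)^n}{(d(x)+|x-y|)^{2n}}\,b(y)\,dy.
\]

\begin{theorem}\label{th:2}
Let $\Omega$ be an open set in which $v\leq Kd$, and let $1\leq m\leq n$. For
every $\psi\in W^{m+1,1}_{\rm loc}(\Omega)$ which is distance-like with
constant $K$,
\[
\cB_m[v]\leq C(n,K)\,T(\cB_m[\psi])\quad\text{everywhere in }\Omega.
\]
\end{theorem}

We give two applications.

\begin{theorem}\label{th:3}
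Let $\Omega$ be a bounded Lipschitz domain, $2\leq k\leq n+1$,
$1\leq p\leq\infty$ and $(k,p)\neq(n+1,\infty)$. Then $v\in W^{k,p}(\Omega)$
if and only if $W^{k,p}(\Omega)$ contains a distance-like function.
\end{theorem}

The excluded case is false, by part (4) of Theorem \ref{th:1}. In the next
statement, a closed set $E\neq\emptyset$ is \emph{Ahlfors regular} if
$\cH^{n-1}(E\cap B(\xi,r))$ is comparable to $r^{n-1}$ for all $\xi\in E$ and
all $r>0$.

\begin{theorem}\label{th:4}
Let $E$ be Ahlfors regular and $\Omega=\RR^n\setminus E$. Then $E$ is
uniformly rectifiable if and only if there is a constant $C$ such that
\begin{equation}\label{eq:carl}
\int_{\Omega\cap B(\xi,r)}d\,|\nabla^2v|^2\,dx\leq Cr^{n-1}
\quad\text{for all }\xi\in E,\ r>0.
\end{equation}
\end{theorem}

\subsection{Motivation}
There are three reasons for going beyond H\"older classes.
\begin{itemize}
\item The hyperbolic radius solves $v\Delta v=\frac n2(|\nabla v|^2-4)$, and
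the theorem of \cite{K}, conjectured by Bandle and Flucher \cite{BF}, makes it
a classical solution up to the boundary. Theorem \ref{th:1} says exactly when
this happens: $\pa\Omega$ must be $C^2$, and this suffices. For the Dirichlet
problem for the Laplacian, a $C^2$ boundary does not suffice.
\item The metric $v^{-2}|dx|^2$ has constant scalar curvature, so $v$ is a
conformally covariant substitute for the distance to the boundary. Theorem
\ref{th:2} shows that, up to order $n+1$ and up to an averaging, no other
regularization of the distance is smoother.
\item Lin asked for which degenerate elliptic equations solutions are as smooth
as the boundary data, and exactly how much is lost otherwise (see the
introduction of \cite{HX}). Theorem \ref{th:1} answers both questions for
(\ref{eq:LN}), up to the order at which logarithms appear.
\end{itemize}

\subsection{Earlier results}
For sufficiently smooth domains, the relations $v\sim2d$ and $|\nabla v|\to2$
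go back to \cite{LN} and \cite{BM}. Apart from \cite{K}, the closest results
are the following.
\begin{itemize}
\item For $C^\infty$ boundaries, Mazzeo \cite{M} and Andersson, Chru\'sciel and
Friedrich \cite{ACF} obtained a complete expansion. It shows that
$v\in C^{n,\alpha}(\overline\Omega)$ for all $\alpha<1$. It contains in general
a term in $d^{n+1}\log d$ (see also \cite{GW}), which is why Theorem
\ref{th:1} stops at $k=n$.
\item Han and Jiang \cite[\S5]{HJ} treat boundaries of class $C^{k+1,\alpha}$
with $k\geq n$. Han and Shen \cite{HS} find the leading asymptotics in
$C^{1,\alpha}$ domains and in some singular domains.
\item Han and Xie \cite{HX} give a $C^{k,\alpha}$ theory, $0<\alpha<1$, for
linear uniformly degenerate equations. The Yamabe problem for asymptotically
hyperbolic metrics of limited H\"older or Sobolev regularity is solved in
\cite{AILS,ALM}.
\item David, Engelstein and Mayboroda \cite{DEM} characterize uniform
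rectifiability by a Carleson condition on a regularized distance given by an
explicit integral. Theorem \ref{th:4} is modeled on their result.
\end{itemize}
In view of these works, the cases $\omega(t)=\min(t,1)^\alpha$, $0<\alpha<1$,
of parts (1) and (2) of Theorem \ref{th:1} should be regarded as known or
expected. To our knowledge, the endpoints $C^k$ and $C^{k-1,1}$ for $k\geq2$,
the case of a general modulus, the optimal modulus $\omega^*$, and Theorems
\ref{th:2}--\ref{th:4} are new. Part (3) of Theorem \ref{th:1} is elementary.

\subsection{Method of proof}
Put $\rho=v/2$. Equation (\ref{eq:LN}) becomes
\begin{equation}\label{eq:N}
\cN(\rho)=1,\quad\text{where}\quad
\cN(f):=|\nabla f|^2-\frac2n f\Delta f.
\end{equation}
We do not flatten the boundary. We build an approximate solution from a
distance-like function, and compare it with $\rho$ on the set where a
potential $Tb$ is small. On the rest of $\Omega$, interior estimates suffice.

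Write $B_x=B(x,d(x)/2)$. The core of the proof takes place in the following
setting.

\medskip\noindent
{\bf Assumption (A).} \emph{We have $v\leq Kd$ and $1\leq m\leq n$. The
function $b$ is positive and measurable, $G:=Tb$ is finite, and
\[
\beta(x):=\min\Bigl\{1,\ d(x)^{-n}\int_{B_x}b\Bigr\}.
\]
The function $\phi\in C^\infty(\Omega)$ is distance-like with constant $K$, and}
\begin{equation}\label{eq:A}
d^j|\nabla^{j+1}\phi|\leq K_j\,\beta^{\min(1,j/m)}
\quad\text{for all }j\geq1.
\end{equation}

Under (A), constants depend only on $n$, $K$, finitely many $K_j$, and the
order of the derivatives being estimated. We write $f\approx g$ if
$cg\leq f\leq Cg$, and set
\[
U_\ep:=\{x\in\Omega:G(x)\leq\ep\},\qquad\tau_0:=\frac1{7n}.
\]
There are four steps, and (A) is assumed in each of them.

\begin{theorem}\label{th:I}
There are $\ep_1>0$ and a function $\sigma$, smooth near $U_{\ep_1}$, such
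that on $U_{\ep_1}$ we have $\sigma\approx d$ and, for $j\geq1$ and $i\geq0$,
\begin{gather}
\bigl||\nabla\sigma|-1\bigr|\leq C\beta^{1/m},\qquad
d^j|\nabla^{j+1}\sigma|\leq C\beta^{\min(1,j/m)},\label{eq:s1}\\
d^i|\nabla^iR|\leq C\beta,\quad\text{where }R:=\cN(\sigma)-1.\label{eq:s2}
\end{gather}
Moreover, for $x\in U_{\ep_1}$ and $\xi\in\pa\Omega$,
\begin{equation}\label{eq:s3}
\sigma(x)\,[\sigma(x)+\nabla\sigma(x)\cdot(\xi-x)]
\leq CG(x)^{\tau_0}|x-\xi|^2.
\end{equation}
\end{theorem}

Let $\Delta_\sigma:=\sigma^2\Delta-(n-2)\sigma\nabla\sigma\cdot\nabla$ be the
Laplacian of the metric $\sigma^{-2}|dx|^2$.

\begin{theorem}\label{th:II}
There is a smooth function $F$ such that, on $U_{\ep_1}$, $F\approx G$,
$d|\nabla F|+d^2|\nabla^2F|\leq CF$, and
\[
\Delta_\sigma F\leq nF-c\beta+CF^{1+\tau_0}.
\]
\end{theorem}

\begin{theorem}\label{th:III}
There is $\nu\in(0,1)$ such that $w:=\log(\rho/\sigma)$ satisfies
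$|w|\leq CG^\nu$ on $U_{\ep_1}$.
\end{theorem}

\begin{theorem}\label{th:IV}
There is $\ep_0\in(0,\ep_1)$ such that, for every $i\geq0$,
\[
|\nabla^i(\rho-\sigma)|\leq C\,d^{1-i}G\quad\text{on }U_{\ep_0}.
\]
\end{theorem}

The function $\sigma$ comes from the familiar order-by-order improvement of a
defining function \cite{ACF,GW}. The main points are the barrier $F$, and the
use of $F-F^{1+\tau}$ to absorb the error terms without lowering the exponent
$n$ in the kernel of $T$. This exponent is what produces $\omega^*$.

\subsection{Organization of the paper}
Section \ref{sec:back} collects preliminary estimates.

Sections \ref{sec:sigma} and \ref{sec:F} construct $\sigma$ and $F$.

Sections \ref{sec:comp1} and \ref{sec:comp2} contain the two comparison
arguments.

Section \ref{sec:main} deduces Theorems \ref{th:2} and \ref{th:1}.

Section \ref{sec:appl} is devoted to Theorems \ref{th:3} and \ref{th:4}.

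\section{Background results}\label{sec:back}

\subsection{Bounds on the hyperbolic radius}
The functions $r-|x-z|^2/r$ in $B(z,r)$, and $|x-z|^2/r-r$ in its exterior, are
the hyperbolic radii of these two sets. Since $v_\Omega$ increases with
$\Omega$, comparison with $B(x,d(x))$ gives
\begin{equation}\label{eq:lower}
v\geq d.
\end{equation}
If also $v\leq Kd$, then $d(x)^{(n-2)/2}u_\Omega(x+d(x)y)$ is a solution of
(\ref{eq:LN}) in $|y|<1/2$ which is bounded above and below. Interior estimates
give
\begin{equation}\label{eq:int}
|\nabla^iv|\leq C(n,K,i)\,d^{1-i}\quad\text{for }i\geq0.
\end{equation}
In particular, $v$ is then distance-like.

\begin{lemma}\label{lem:thick}
If $\Omega$ is a bounded Lipschitz domain, or the complement of an Ahlfors
regular set $E$, then $v\leq Kd$ for some $K$.
\end{lemma}
\begin{proof}
In the first case, for each $x$ there is a ball $B(z,r)$ disjoint from $\Omega$
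with $r\geq cd(x)$ and $|x-z|\leq Cd(x)$. Hence $v(x)\leq|x-z|^2/r\leq Cd(x)$.

In the second case, normalize so that $x=0$ and $d(0)=1$. Let $P$ be the Green
potential in $B(0,4)$ of the restriction of $\cH^{n-1}$ to $E\cap B(0,2)$. By
Ahlfors regularity, $P\leq C_0$ and $P(0)\geq c_0>0$. The function
$z(y)=t[P(y)-c_0(16-|y|^2)/32]$ vanishes for $|y|=4$. Off $E$ it satisfies
\[
\Delta z=tnc_0/16\geq n(n-2)(z^+)^{\frac{n+2}{n-2}},
\]
if $t=t(n,c_0,C_0)>0$ is small. By the maximum principle, $z\leq u_D$ in
$D\cap B(0,4)$ for every smooth $D\Subset\Omega$. Therefore
$u_\Omega(0)\geq tc_0/2$.
\end{proof}

\subsection{The operator $T$}
Clearly $T1\leq C(n)$. From
\[
d(x)+|x-z|\leq\Bigl(1+\frac{2|x-y|}{d(y)}\Bigr)(d(y)+|y-z|)
\]
we obtain, for $b\geq0$ and $G=Tb$,
\begin{equation}\label{eq:harnack}
G(y)\leq\left[\frac{(d(y)+2|x-y|)^2}{d(x)d(y)}\right]^nG(x).
\end{equation}
Thus $G$ is either identically infinite or finite and continuous, and
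$G\approx G(x)$ on $B_x$. Under (A), we also have $G>0$ and $\beta\leq CG$.

\subsection{Smoothing}
Let $\tilde d\in C^\infty(\Omega)$ satisfy $cd\leq\tilde d\leq d$ and
$|\nabla^i\tilde d|\leq C(n,i)d^{1-i}$; see \cite[Ch.~VI, \S2]{S}. Fix
$\eta\in C_c^\infty(B(0,1))$ with integral $1$ and with vanishing moments of
orders $1$ to $n$. For $0<\theta\leq1/2$ let
\[
Sf(x):=\int f(x+\theta\tilde d(x)z)\,\eta(z)\,dz.
\]
Then $SP=P$ for every polynomial $P$ of degree at most $n$. Taking
$x+\theta\tilde d(x)z$ as the variable of integration and differentiating the
kernel, we find, for such $P$ and all $i\geq0$,
\begin{equation}\label{eq:S}
|\nabla^i(Sf-P)(x)|\leq C(n,i,\theta)\,d(x)^{-i-n}\int_{B_x}|f-P|.
\end{equation}
If $\psi$ is distance-like with constant $K$, then
$|S\psi-\psi|\leq C(n)K\theta d$. We fix $\theta=\theta(n,K)$ so that this is
at most $d/(2K)$. By (\ref{eq:S}) with $P$ equal to the constant $\psi(x)$,
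\begin{equation}\label{eq:S0}
d^i|\nabla^{i+1}S\psi|\leq C\quad\text{for }i\geq0.
\end{equation}
Hence $S\psi$ is smooth and distance-like, with a constant depending only on
$n$ and $K$.

\subsection{A criterion for continuity}
For a modulus $\omega$, the ratio $\omega(t)/t$ is nonincreasing. In
particular $\omega(t)\geq ct$ on bounded intervals.

\begin{lemma}\label{lem:mod}
Let $f\in C^1(\Omega)$, and let $f_0$ have modulus of continuity $\omega$. If
$|f-f_0|\leq\omega(d)$ and $|\nabla f|\leq\omega(d)/d$, then $f$ has modulus of
continuity $7\omega$. This holds in any dimension.
\end{lemma}
\begin{proof}
Let $h=|x-y|$. If $h\leq d(x)/2$, then $d\geq h$ on $[x,y]$, so that
$|\nabla f|\leq\omega(h)/h$ on this segment. Otherwise $d(x),d(y)\leq3h$, and
$|f(x)-f(y)|\leq\omega(h)+2\omega(3h)$.
\end{proof}

\section{Construction of $\sigma$ and proof of Theorem \ref{th:I}}
\label{sec:sigma}

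\subsection{A geometric lemma}
We first show that, where $G$ is small, $\pa\Omega$ nearly avoids the
half-space in which the affine approximation of $\phi$ is positive.

\begin{lemma}\label{lem:geom}
For all $x\in\Omega$ and $\xi\in\pa\Omega$,
\[
d(x)\,[\phi(x)+\nabla\phi(x)\cdot(\xi-x)]\leq CG(x)^{\tau_0}|x-\xi|^2.
\]
\end{lemma}
\begin{proof}
By scaling, we may assume $d(x)=1$. Let $L=|x-\xi|\geq1$ and
$\ell(y)=\phi(x)+\nabla\phi(x)\cdot(y-x)$. We may assume $\ell(\xi)>0$, and we
put $\lambda=\ell(\xi)/(2KL^2)$. Since $\ell(\xi)\leq2KL$, we have
$\lambda\leq1/L\leq1$. Also $\ell\geq\lambda/K$ at both ends of $[x,\xi]$,
hence on the whole segment.

Let $y$ be the first point of this segment at which $d(y)=\lambda/(2K^2)$. Then
$\phi(y)\leq\lambda/(2K)$, so that $\ell(y)-\phi(y)\geq\lambda/(2K)$. For
$z\in[x,y]$, we have $c\lambda\leq d(z)\leq1/\lambda$ and
$|x-z|\leq1/\lambda$. By (\ref{eq:harnack}), $G(z)\leq C\lambda^{-3n}G(x)$.
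Taylor's formula and (\ref{eq:A}) with $j=1$ now give
\[
\frac\lambda{2K}\leq L^2\sup_{[x,y]}|\nabla^2\phi|
\leq C\lambda^{-3}\bigl(\lambda^{-3n}G(x)\bigr)^{1/m}.
\]
Hence $\lambda^{7n}\leq\lambda^{4m+3n}\leq CG(x)$.
\end{proof}

Taking for $\xi$ a boundary point nearest to $x$, we obtain
$|\nabla\phi|\geq K^{-1}-CG^{\tau_0}$. Thus, if $\ep_1$ is small,
\begin{equation}\label{eq:grad}
(2K)^{-1}\leq|\nabla\phi|\leq K\quad\text{on }U_{\ep_1}.
\end{equation}

\subsection{The formal solution}
For $j\geq0$, let $\cP_j$ be the space of finite sums of expressions
\[
a(\nabla\phi)\,\pa^{\gamma_1}\phi\cdots\pa^{\gamma_s}\phi,\qquad
a\in C^\infty(\RR^n\setminus\{0\}),\quad|\gamma_l|\geq2,\quad
\sum_l(|\gamma_l|-1)=j.
\]
The product is empty if $j=0$. Let $\cA_j$ be the space of finite sums of
elements of $\phi^l\cP_l$ with $l\geq j$. If $\pa$ is a first-order derivative,
then $\pa\cP_j\subset\cP_{j+1}$. It follows that
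\begin{equation}\label{eq:rules}
\cA_j\cA_l\subset\cA_{j+l},\qquad
\pa(\phi^{-i}\cA_j)\subset\phi^{-i-1}\cA_j,\qquad
\pa(\phi^{-j}\cA_j)\subset\phi^{-j-1}\cA_{j+1}.
\end{equation}
The next lemma is the construction of \cite{ACF,GW}, written so as to keep
count of the derivatives of $\phi$.

\begin{lemma}\label{lem:formal}
There are expressions $A_j\in\cP_j$, depending only on $n$, with
$A_0=|\nabla\phi|^{-1}$, such that
\[
\sigma:=\sum_{j=0}^{n-1}\phi^{j+1}A_j
\]
satisfies $\cN(\sigma)-1\in\cA_n$. Furthermore,
\begin{equation}\label{eq:dsigma}
\nabla\sigma-\frac{\nabla\phi}{|\nabla\phi|}\in\cA_1,\qquad
\pa^\gamma\sigma\in\phi^{-j}\cA_j\quad\text{if }|\gamma|=j+1.
\end{equation}
\end{lemma}
\begin{proof}
By direct differentiation and (\ref{eq:rules}), property (\ref{eq:dsigma})
holds for every partial sum $\sigma_j=\sum_{l<j}\phi^{l+1}A_l$, $j\geq1$,
whatever $A_1,A_2,\dots$ may be. In particular $\cN(\sigma_1)-1\in\cA_1$.

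Suppose that $1\leq j<n$ and that $\cN(\sigma_j)-1\equiv\phi^jB$ with
$B\in\cP_j$, where $\equiv$ denotes equality modulo $\cA_{j+1}$. For
$A\in\cP_j$ and $\chi=\phi^{j+1}A$,
\[
\nabla\chi\equiv(j+1)\phi^jA\nabla\phi,\qquad
\phi\Delta\chi\equiv j(j+1)\phi^jA|\nabla\phi|^2.
\]
Also $\chi\Delta\sigma_j\equiv0$, and $\cN(\chi)\in\cA_{2j}\subset\cA_{j+1}$.
Therefore
\[
\cN(\sigma_j+\chi)-\cN(\sigma_j)
\equiv2\nabla\sigma_j\cdot\nabla\chi-\frac2n\sigma_j\Delta\chi
\equiv\frac2n(j+1)(n-j)\phi^jA|\nabla\phi|.
\]
The choice $A_j=-nB/[2(j+1)(n-j)|\nabla\phi|]$ gives
$\cN(\sigma_{j+1})-1\in\cA_{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:I}}
By (\ref{eq:A}), (\ref{eq:grad}) and $\beta\leq1$,
\begin{equation}\label{eq:Aj}
\text{every element of }\cA_j\text{ is }O(\beta^{\min(1,j/m)})
\text{ on }U_{\ep_1}.
\end{equation}
Together with Lemma \ref{lem:formal} and (\ref{eq:rules}), this gives
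(\ref{eq:s1}) and (\ref{eq:s2}). It also gives
$\sigma=\phi/|\nabla\phi|+O(d\beta^{1/m})$, so that $\sigma\approx d$ after
decreasing $\ep_1$. Finally, since $d(x)\leq|x-\xi|$,
\[
\sigma(x)+\nabla\sigma(x)\cdot(\xi-x)
=\frac{\phi(x)+\nabla\phi(x)\cdot(\xi-x)}{|\nabla\phi(x)|}
+O(\beta(x)^{1/m}|x-\xi|).
\]
As $\beta^{1/m}\leq\beta^{\tau_0}\leq CG^{\tau_0}$, inequality (\ref{eq:s3})
follows from Lemma \ref{lem:geom}. \qed

\section{Construction of $F$ and proof of Theorem \ref{th:II}}\label{sec:F}

Let $\xi\in\pa\Omega$ and $r>0$, and put
\[
z=x-\xi,\qquad q=|z|^2+r^2,\qquad f=(\sigma/q)^n.
\]
Since $q\geq d^2$, we have $d|\nabla f|+d^2|\nabla^2f|\leq Cf$ on $U_{\ep_1}$.
We compute
\begin{align*}
\Delta_\sigma\log\sigma&=\sigma\Delta\sigma-(n-1)|\nabla\sigma|^2,\\
\Delta_\sigma\log q&=\frac{2n\sigma^2}q-\frac{4\sigma^2|z|^2}{q^2}
-\frac{2(n-2)\sigma\nabla\sigma\cdot z}q,\\
\sigma^2|\nabla\log f|^2&=n^2\Bigl[|\nabla\sigma|^2
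-\frac{4\sigma\nabla\sigma\cdot z}q+\frac{4\sigma^2|z|^2}{q^2}\Bigr].
\end{align*}
Using $\Delta_\sigma f/f=\Delta_\sigma\log f+\sigma^2|\nabla\log f|^2$ and
$|z|^2=q-r^2$, we find
\begin{multline}\label{eq:id}
\frac{\Delta_\sigma f}f-n=n(\sigma\Delta\sigma+|\nabla\sigma|^2-1)\\
+2n(n+2)\frac{\sigma(\sigma-\nabla\sigma\cdot z)}q
-4n(n+1)\frac{\sigma^2r^2}{q^2}.
\end{multline}
By (\ref{eq:s1}) and (\ref{eq:s3}), the first two terms on the right are
bounded above by $CG^{\tau_0}$, uniformly in $\xi$ and $r$.

For almost every $y\in\Omega$, the point $\xi_y=y-d(y)\nabla d(y)$ is the
boundary point nearest to $y$. Define
\[
q_y(x):=|x-\xi_y|^2+d(y)^2,\qquad
F(x):=\int_\Omega\Bigl(\frac{\sigma(x)}{q_y(x)}\Bigr)^nb(y)\,dy.
\]
The inequalities $d(x)\leq|x-\xi_y|$, $d(y)\leq d(x)+|x-y|$ and
$\bigl||x-y|-|x-\xi_y|\bigr|\leq d(y)$ show that
$q_y(x)\approx(d(x)+|x-y|)^2$. Hence $F\approx G$. We may differentiate under
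the integral sign, and we obtain the bound on $\nabla F$ and $\nabla^2F$.

Now apply (\ref{eq:id}) with $\xi=\xi_y$ and $r=d(y)$. Its last term is always
negative. If $y\in B_x$, this term is at most $-c$, and
$f(x)\approx d(x)^{-n}$. Integration against $b(y)\,dy$ therefore gives
\[
\Delta_\sigma F-nF\leq CG^{\tau_0}F-c\,d(x)^{-n}\int_{B_x}b
\leq CF^{1+\tau_0}-c\beta.
\]
Theorem \ref{th:II} is proved. \qed

\section{First comparison argument and proof of Theorem \ref{th:III}}
\label{sec:comp1}

Since $\rho\approx d\approx\sigma$, there is a constant $M$ such that
$|w|\leq M$ on $U_{\ep_1}$. The identity
\[
\cN(\sigma e^w)=e^{2w}\Bigl[\cN(\sigma)-\frac2n\Delta_\sigma w
+\frac{n-2}n\sigma^2|\nabla w|^2\Bigr]
\]
turns (\ref{eq:N}) into
\begin{equation}\label{eq:w}
\Delta_\sigma w=\frac n2(1-e^{-2w})+\frac n2R
+\frac{n-2}2\sigma^2|\nabla w|^2.
\end{equation}
Fix $\xi_0\in\pa\Omega$ and let $V=(1+|x-\xi_0|^2)/\sigma$. On $U_{\ep_1}$ we
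have $d|\nabla V|+d^2|\nabla^2V|\leq CV$, and $V\to\infty$ as $d(x)\to0$ or
$|x|\to\infty$.

\begin{lemma}\label{lem:max}
Let $0<\ep\leq\ep_1$ and $t,\nu>0$. Let $Z$ be smooth near $U_\ep$, with
$Z\geq tV^\nu$ on $U_\ep$ and $Z\geq M$ where $G=\ep$. Then either $|w|\leq Z$
on $U_\ep$, or there is a point of $U_\ep$ at which
\begin{equation}\label{eq:touch}
\Delta_\sigma Z\geq ne^{-2|w|}Z-C\beta-n|w|\frac{\sigma^2|\nabla Z|^2}Z.
\end{equation}
The constant $C$ does not depend on $Z$, $\ep$, $t$ or $\nu$.
\end{lemma}
\begin{proof}
The set $U_\ep\cap\{Z\leq M\}$ is compact. If $|w|>Z$ somewhere, then $|w|/Z$
attains a maximum $s>1$ at a point where $G<\ep$, which is interior to
$U_\ep$. At this point $|w|=sZ$, $\nabla|w|=s\nabla Z$ and
$\Delta_\sigma|w|\leq s\Delta_\sigma Z$. Multiply (\ref{eq:w}) by
$s^{-1}\operatorname{sgn}w$, and use (\ref{eq:s2}) and
$(1-e^{-2w})/(2w)\geq e^{-2|w|}$.
\end{proof}

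To prove Theorem \ref{th:III}, take $\ep=\ep_1$ and
\[
Z=AF^\nu+tV^\nu,\qquad 0<\nu<1.
\]
Each of $F^\nu$, $V^\nu$ and $Z$ satisfies
$\sigma|\nabla f|+|\Delta_\sigma f|\leq C\nu f$. Also
$\beta\leq\beta^\nu\leq CZ/A$. Inequality (\ref{eq:touch}) would therefore
imply
\[
ne^{-2M}\leq C\nu+C/A,
\]
with $C$ independent of $\nu$, $A$ and $t$. Fix $\nu$ so small that
$C\nu<\frac12ne^{-2M}$ and
\begin{equation}\label{eq:V}
\Delta_\sigma V^\nu\leq V^\nu.
\end{equation}
Then fix $A$ so large that $C/A<\frac12ne^{-2M}$, and that $AF^\nu\geq M$ where
$G=\ep_1$. Lemma \ref{lem:max} gives $|w|\leq Z$ for every $t>0$. Letting
$t\to0$, we obtain Theorem \ref{th:III}. \qed

\section{Second comparison argument and proof of Theorem \ref{th:IV}}
\label{sec:comp2}

Let $\tau=\frac12\min(\nu,\tau_0)$ and $\Phi=F-F^{1+\tau}$. We work on
$U_{\ep_2}$, with $\ep_2\leq\ep_1$ so small that $(1+\tau)F^\tau\leq1/2$. Then
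$F/2\leq\Phi\leq F$. Since $s-s^{1+\tau}$ is concave, Theorem \ref{th:II} gives
\[
\Delta_\sigma\Phi\leq(1-(1+\tau)F^\tau)\Delta_\sigma F
\leq n\Phi-n\tau F^{1+\tau}-c\beta+CF^{1+2\tau}.
\]
Take
\[
Z=A\Phi+tV^\nu.
\]
We have $\sigma|\nabla Z|\leq CZ$, and $|w|\leq CF^{2\tau}$ by Theorem
\ref{th:III}. Thus (\ref{eq:touch}) would imply
\begin{equation}\label{eq:contra}
\Delta_\sigma Z-nZ+C_1F^{2\tau}Z+C_1\beta\geq0,
\end{equation}
with $C_1$ independent of $A$, $t$ and $\ep_2$. By (\ref{eq:V}), the left-hand
side is at most
\[
-AF^{1+\tau}(n\tau-CF^\tau)-(cA-C_1)\beta-tV^\nu(n-1-C_1F^{2\tau}).
\]
Fix $\ep_2$ so that the first and third parentheses are positive. Then fix $A$
so that $cA\geq C_1$, and that $A\Phi\geq M$ where $G=\ep_2$. Now
(\ref{eq:contra}) is impossible, so $|w|\leq Z$. Letting $t\to0$, we get
$|w|\leq CG$, and hence
\[
|\rho-\sigma|\leq C\,d\,G\quad\text{on }U_{\ep_2}.
\]

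It remains to estimate the derivatives. By (\ref{eq:harnack}), there is
$\ep_0\in(0,\ep_2)$ such that $B_x\subset U_{\ep_2}$ whenever $x\in U_{\ep_0}$.
Subtracting the equations for $\rho$ and $\sigma$, we see that $h=\rho-\sigma$
solves
\[
\rho\Delta h-\frac n2\nabla(\rho+\sigma)\cdot\nabla h+h\Delta\sigma=\frac n2R.
\]
Rescale so that $d(x)=1$. By (\ref{eq:lower}), (\ref{eq:int}) and
(\ref{eq:s1}), this linear equation is uniformly elliptic in $B_x$, and its
coefficients are bounded together with their derivatives of every order. The
function $h$, and $R$ with all its derivatives, are $O(G(x))$ in $B_x$. The
interior Schauder estimates give $|\nabla^ih(x)|\leq CG(x)$, which is Theorem
\ref{th:IV}. \qed

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{th:2}}
We may assume that $T(\cB_m[\psi])$ is finite. Let $b=\cB_m[\psi]+t$ with
$t>0$, and let $\phi=S\psi$. Given $i\geq1$, put $j=\min(i,m)$. By the
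inequalities of Poincar\'e and H\"older, there is a polynomial $P$ of degree at
most $j$ such that
\[
d(x)^{-1-n}\int_{B_x}|\psi-P|\leq Cd(x)^{j-n}\int_{B_x}|\nabla^{j+1}\psi|
\leq C\Bigl(d(x)^{-n}\int_{B_x}b\Bigr)^{j/m}.
\]
Since $\nabla^{i+1}P=0$, estimates (\ref{eq:S}) and (\ref{eq:S0}) give
$d^i|\nabla^{i+1}\phi|\leq C\beta^{j/m}$. Thus (A) holds, with constants
determined by $n$ and $K$.

On $U_{\ep_0}$, Theorem \ref{th:IV} and (\ref{eq:s1}) give
$d^j|\nabla^{j+1}v|\leq C(G+\beta^{j/m})\leq CG^{j/m}$ for $1\leq j\leq m$.
Hence $\cB_m[v]\leq CG$ there. Outside $U_{\ep_0}$, (\ref{eq:int}) gives
$\cB_m[v]\leq C\leq CG/\ep_0$. Since $T1\leq C$, we may let $t\to0$. \qed

\subsection{Proof of Theorem \ref{th:1}, parts (1) and (2)}
Constants may now depend on $\Omega$ and $\omega$. Write $\omega_k=\omega$ if
$k<n$, and $\omega_n=\omega^*$. Let $\psi\in C^{k,\omega}(\RR^n)$ be a defining
function: $\Omega=\{\psi>0\}$, and $\nabla\psi\neq0$ on $\pa\Omega$. It is
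distance-like in $\Omega$. Let $\phi=S\psi$. Applying (\ref{eq:S}) with the
Taylor polynomial of degree $k$ of $\psi$ at $x$, we get
\begin{equation}\label{eq:phipsi}
\begin{aligned}
|\nabla^i(\phi-\psi)|&\leq Cd^{k-i}\omega(d)&&\text{for }i\leq k,\\
|\nabla^i\phi|&\leq Cd^{k-i}\omega(d)&&\text{for }i>k.
\end{aligned}
\end{equation}

Take $m=k$ and $b=d^{k-1}\omega(d)$, so that $\beta\approx b\geq cd^k$. For
$j\geq k$, condition (\ref{eq:A}) is the second line of (\ref{eq:phipsi}). For
$j<k$ it holds because $d^j|\nabla^{j+1}\phi|\leq Cd^j\leq C\beta^{j/k}$. In
view of Lemma \ref{lem:thick}, (A) is satisfied. Since $d(y)\leq d(x)+|x-y|$,
\[
G\leq Cd^n\int_d^\infty s^{k-n-2}\omega(s)\,ds\leq Cd^{k-1}\omega_k(d).
\]
For $k=n$ the last step is the definition of $\omega^*$. For $k<n$ it follows
from $\omega(s)\leq s\,\omega(d)/d$. In particular $G\leq\ep_0$ near
$\pa\Omega$.

Let $|\gamma|=k$. By (\ref{eq:dsigma}),
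\[
\pa^\gamma\sigma=A_\gamma+\phi^{1-k}R_\gamma,\qquad
A_\gamma\in\cP_{k-1},\quad R_\gamma\in\cA_k.
\]
The second term is $O(\omega(d))$ by (\ref{eq:Aj}). The first is a smooth
function of $\nabla\phi,\dots,\nabla^k\phi$. Let $f_0$ be the same function of
$\nabla\psi,\dots,\nabla^k\psi$, multiplied by a smooth cutoff which equals $1$
near $\pa\Omega$ and has compact support in $\{\nabla\psi\neq0\}$. Then $f_0$
has modulus of continuity $C\omega$, and $A_\gamma-f_0=O(\omega(d))$ by
(\ref{eq:phipsi}). Moreover $|\nabla^{k+1}\sigma|\leq C\omega(d)/d$, by
(\ref{eq:s1}). Theorem \ref{th:IV}, for $i=k$ and $i=k+1$, now yields
\[
|\pa^\gamma\rho-f_0|\leq C\omega_k(d),\qquad
|\nabla\pa^\gamma\rho|\leq C\omega_k(d)/d
\]
near $\pa\Omega$, and hence, with a larger $C$, in all of $\Omega$. By Lemma
\ref{lem:mod}, $\nabla^k\rho$ has modulus of continuity $C\omega_k$. Since
$\Omega$ is a bounded $C^1$ domain, Whitney's extension theorem
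\cite[Ch.~VI]{S} gives $v\in C^{k,\omega_k}(\overline\Omega)$.

For the expansion, let $k=2$ and let $N$ be the inner unit normal. By
(\ref{eq:N}), $\nabla\rho=N$ on $\pa\Omega$. Divide
$\rho\Delta\rho=\frac n2(|\nabla\rho|^2-1)$ by $d$, and let $d\to0$ along a
normal. This gives $\Delta\rho=n\rho_{NN}$ on $\pa\Omega$. Since $\pa\Omega$ is
a level set of $\rho$ on which $|\nabla\rho|=1$, we also have
$\Delta\rho-\rho_{NN}=-(n-1)H$. Thus $\rho_{NN}=-H$, and the expansion is
Taylor's formula along the normal. \qed

\subsection{Proof of Theorem \ref{th:1}, part (3)}
Let $\tilde v\in C^{k,\omega}(\RR^n)$ extend $v$. If $\xi\in\pa\Omega$ is a
nearest point to some $x\in\Omega$, then (\ref{eq:lower}), applied on
$[\xi,x]$, gives $|\nabla\tilde v(\xi)|\geq1$. Such points are dense in
$\pa\Omega$, so $|\nabla\tilde v|\geq1$ on $\pa\Omega$. Every boundary point
therefore has a neighborhood $O$ such that $O^+=O\cap\{\tilde v>0\}$ is
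connected, and is one side of a $C^{k,\omega}$ graph. The set $O^+$ contains
the nonempty set $O\cap\Omega$ and does not meet $\pa\Omega$. Hence
$O\cap\Omega=O^+$. \qed

\subsection{Proof of Theorem \ref{th:1}, part (4)}
Write $x=(x',x_n)$. Let $\chi\geq0$ be a smooth function on $\RR^{n-1}$,
supported in $1/4<|x'|<2$ and positive for $1/2\leq|x'|\leq1$. Put
\[
f(x')=\sum_{j\geq0}2^{-jn}\omega(2^{-j})\chi(2^jx').
\]
Then $f\approx|x'|^n\omega(|x'|)$ near $0$, and
$|\nabla^if|\leq C|x'|^{n-i}\omega(|x'|)$ for all $i$. By Lemma \ref{lem:mod},
applied in $\RR^{n-1}\setminus\{0\}$, $f$ is of class $C^{n,\omega}$. Let
$\Omega$ be a bounded $C^{n,\omega}$ domain which coincides with
$\{x_n>-f(x')\}$ near $0$, and suppose that
$v\in C^{n,\tilde\omega}(\overline\Omega)$.

The function $g=\rho-x_n$ vanishes at $0$ together with its gradient, and
\begin{equation}\label{eq:g}
x_n\Delta g-n\pa_ng=\frac n2|\nabla g|^2-g\Delta g.
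\end{equation}
We claim that its Taylor polynomial of degree $n$ at $0$ vanishes. If not, let
$p$ be the nonzero homogeneous part of lowest degree $j$, where
$2\leq j\leq n$. The right-hand side of (\ref{eq:g}) is $O(|x|^{2j-2})$, so
$x_n\Delta p=n\pa_np$. Since $g(x',-f(x'))=f(x')=o(|x'|^n)$, we have
$p(x',0)=0$. If $x_n^ia(x')$ is the term of $p$ of lowest order in $x_n$, then
$1\leq i\leq n$ and $i(i-1-n)a=0$, which is absurd. Consequently
\[
|g|\leq C|x|^n\tilde\omega(|x|),
\]
and the right-hand side of (\ref{eq:g}) is $O(|x|^{2n-2})$.

The left-hand side of (\ref{eq:g}) is the divergence of
$x_n\nabla g-(n+1)g\,e_n$. Let $I(r)=\int g(r\theta)\theta_n\,d\theta$, the
integral being over the upper unit hemisphere. Integrating (\ref{eq:g}) over
the upper half-ball of radius $r$, we obtain
\[
r^nI'(r)-(n+1)r^{n-1}I(r)=-(n+1)\int_{|x'|<r}g(x',0)\,dx'+O(r^{3n-2}).
\]
Near $0$ we have $\pa_n\rho\geq1/2$, so that
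$g(x',0)=\rho(x',0)\geq f(x')/2$. The integral on the right is thus at least
$cr^{2n-1}\omega(r)$. It dominates the error term for small $r$, because
$\omega(r)\geq cr$ and $n\geq3$. Hence, for $r\leq r_0$,
\[
(r^{-n-1}I)'\leq-c\,\omega(r)/r^2.
\]
Integrate from $r$ to $r_0$. Since $\int_0^{r_0}\omega(s)s^{-2}\,ds=\infty$, we
get $I(r)\geq cr^n\omega^*(r)$ for small $r$. On the other hand,
$I(r)\leq Cr^n\tilde\omega(r)$. Theorem \ref{th:1} is proved. \qed

\section{Applications and concluding remarks}\label{sec:appl}

\subsection{Proof of Theorem \ref{th:3}}
Since $v$ is distance-like, only the ``if'' part needs proof. Let
$\psi\in W^{k,p}(\Omega)$ be distance-like, let $m=k-1$, and put
\[
\kappa[\psi]:=d^{-m}\cB_m[\psi]=\sum_{j=1}^m|\nabla^{j+1}\psi|^{m/j}.
\]
The Gagliardo--Nirenberg inequality \cite{N}, combined with Stein's extension
operator \cite[Ch.~VI]{S}, states that
$\|\nabla^jg\|_{pm/j}\leq C\|g\|_\infty^{1-j/m}\|g\|_{W^{m,p}}^{j/m}$ on
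$\Omega$. Taking $g=\nabla\psi$, we see that $\kappa[\psi]\in L^p$. By Theorem
\ref{th:2},
\[
\kappa[v](x)\leq C\int_\Omega J(x,y)\kappa[\psi](y)\,dy,\qquad
J(x,y)=\frac{d(x)^{n-m}d(y)^m}{(d(x)+|x-y|)^{2n}}.
\]
Since $d(x)+|x-y|\approx d(y)+|x-y|$, we have
$J\leq Cd(y)^m(d(y)+|x-y|)^{-n-m}$. The adjoint of the operator with kernel $J$
is therefore dominated by the Hardy--Littlewood maximal operator. By duality,
\begin{equation}\label{eq:Lp}
\|\kappa[v]\|_{L^p(\Omega)}\leq C\|\kappa[\psi]\|_{L^p(\Omega)}
\end{equation}
for $1\leq p<\infty$. If $m<n$, the bound
$J\leq d(x)^{n-m}(d(x)+|x-y|)^{m-2n}$ gives $\int J\,dy\leq C$, so that
(\ref{eq:Lp}) also holds for $p=\infty$. As $\Omega$, $v$ and $\nabla v$ are
bounded, $v\in W^{k,p}(\Omega)$. \qed

\subsection{Proof of Theorem \ref{th:4}}
Let $\mu=\cH^{n-1}|_E$. A \emph{flat measure} is a positive multiple of
$\cH^{n-1}$ on a hyperplane. Let
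\[
\alpha(x,r)=r^{-n}\inf_\lambda\sup_f\Bigl|\int f\,d(\mu-\lambda)\Bigr|,
\]
where $\lambda$ is flat, and $f$ is $1$-Lipschitz and vanishes outside
$B(x,r)$. Let $Q$ denote the dyadic cubes of $E$, with centers $x_Q$ and sizes
$l(Q)$. A family of cubes is \emph{Carleson} if the measures of its members
contained in any cube $Q_0$ add up to at most $C\mu(Q_0)$. We use two known
results.
\begin{itemize}
\item (Tolsa \cite[Theorem 1.2]{T}; see \cite[\S2]{DEM} for this form.) If $E$
is uniformly rectifiable, then for $\xi\in E$ and $r>0$,
\[
\int_0^r\int_{B(\xi,r)}\alpha(y,s)^2\,d\mu(y)\,\frac{ds}s\leq Cr^{n-1}.
\]
\item (Weak half-space approximation, Hofmann, Le, Martell and Nystr\"om
\cite{HLMN}.) Call $Q$ \emph{$\ep$-good} if there is a half-space $\Pi$ with
$\dist(Q,\pa\Pi)\leq2l(Q)$ such that, within $B(x_Q,\ep^{-2}l(Q))$, $\Pi$ does
not meet $E$ and every point of $\pa\Pi$ is within $\ep\,l(Q)$ of $E$. If, for
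every small $\ep$, the cubes which are not $\ep$-good form a Carleson family,
then $E$ is uniformly rectifiable.
\end{itemize}
Recall that $v\leq Kd$, by Lemma \ref{lem:thick}.

\medskip\noindent\emph{Necessity of \eqref{eq:carl}.}
We first construct a distance-like function which satisfies (\ref{eq:carl}).
Cover $\Omega$ by balls $D_i=B(x_i,r_i/10)$, $r_i=d(x_i)$, with bounded
overlap, and take a subordinate partition of unity $(\chi_i)$ with
$|\nabla^j\chi_i|\leq Cr_i^{-j}$. Put $\alpha_i=\alpha(x_i,10r_i)$. We have
$\alpha_i\leq C\alpha(y,s)$ for $y\in E\cap B(x_i,2r_i)$ and $12r_i<s<13r_i$,
so Tolsa's estimate gives
\begin{equation}\label{eq:alpha}
\sum_{x_i\in B(\xi,r)}\alpha_i^2r_i^{n-1}\leq Cr^{n-1}.
\end{equation}

Fix a small $\delta>0$. If $\alpha_i>\delta$, let $\ell_i$ be the constant
$r_i$. If $\alpha_i\leq\delta$, let $\lambda_i=c_i\cH^{n-1}|_{P_i}$ be a
minimizing flat measure. Testing with $(2r_i-|y-x_i|)^+$ shows that
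$c_i\geq c$ and $\dist(x_i,P_i)\leq2r_i$. Testing with $(r_i-|y-x_i|)^+$ then
shows that $\dist(x_i,P_i)\geq r_i/2$. In this case, let $\ell_i$ be the affine
function equal to $\dist(\cdot,P_i)$ on $D_i$. In both cases
$\ell_i\approx r_i$ on $D_i$. Therefore $\psi=\sum_i\chi_i\ell_i$ is
distance-like, and $b:=d|\nabla^2\psi|$ is bounded.

Suppose that $D_i$ meets $D_j$ and that $\alpha_i,\alpha_j\leq\delta$. Test
$\lambda_j-\lambda_i=(\lambda_j-\mu)+(\mu-\lambda_i)$ with $|\ell_i|$ times a
cutoff which equals $1$ on $B(x_i,4r_i)$ and vanishes outside $B(x_i,5r_i)$.
We find that the mean of $|\ell_i|$ over the disc $P_j\cap B(x_i,4r_i)$, whose
radius exceeds $r_i$, is at most $C(\alpha_i+\alpha_j)r_i$. The affine
functions $\ell_i$ and $\ell_j$ have unit gradients, and both exceed $cr_i$ on
$D_i\cap D_j$. It follows that
\[
|\ell_i-\ell_j|+r_i|\nabla(\ell_i-\ell_j)|\leq C(\alpha_i+\alpha_j)r_i
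\quad\text{on }D_i.
\]
Since $\psi-\ell_i=\sum_j\chi_j(\ell_j-\ell_i)$, we conclude that
$b(x)\leq C\sum_{D_i\ni x}\alpha_i$; this bound is trivial if one of these
$\alpha_i$ exceeds $\delta$. By (\ref{eq:alpha}),
$\int_{B(\xi,r)}b^2/d\leq Cr^{n-1}$.

Theorem \ref{th:2} with $m=1$ and the Cauchy--Schwarz inequality give
$d|\nabla^2v|^2\leq CT(b^2)/d$. Split $b^2=b_1+b_2$, where $b_1$ is the
restriction of $b^2$ to $B(\xi,2r)$. Since
\[
\int_\Omega\frac{d(x)^{n-1}\,dx}{(d(x)+|x-y|)^{2n}}\leq\frac C{d(y)},
\]
we have $\int_\Omega Tb_1/d\leq C\int b_1/d\leq Cr^{n-1}$. On $B(\xi,r)$ we
have $Tb_2/d\leq Cd^{n-1}r^{-n}\leq C/r$. This proves (\ref{eq:carl}).

\medskip\noindent\emph{Sufficiency of \eqref{eq:carl}.}
By Ahlfors regularity, for each $Q$ there is a point $y_Q$ with
$|y_Q-x_Q|\leq l(Q)$ and $d(y_Q)\geq c\,l(Q)$. The balls $B_{y_Q}$ have bounded
overlap. By (\ref{eq:carl}), for each $\delta>0$ the cubes which violate
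\begin{equation}\label{eq:small}
\int_{B_{y_Q}}d\,|\nabla^2v|^2\leq\delta\,l(Q)^{n-1}
\end{equation}
form a Carleson family. It is therefore enough to show that, given
$\ep\in(0,1)$, (\ref{eq:small}) with $\delta$ small forces $Q$ to be
$\ep$-good.

If not, there are cubes $Q_j$ which are not $\ep$-good and which satisfy
(\ref{eq:small}) with $\delta=1/j$. Translate and dilate so that $x_{Q_j}=0$
and $l(Q_j)=1$. By (\ref{eq:int}), the resulting functions $v_j$ and $d_j$ are
uniformly Lipschitz on $\RR^n$. Along a subsequence, they converge locally
uniformly to functions with $d_\infty\leq v_\infty\leq Kd_\infty$, and
$y_{Q_j}\to y$ with $d_\infty(y)\geq c$. On $\{v_\infty>0\}$ the derivatives of
$v_j$ also converge, and $v_\infty/2$ solves (\ref{eq:N}). In particular,
$v_\infty$ is real analytic there.

By (\ref{eq:small}), $v_\infty$ agrees with an affine function $\ell$ near $y$,
hence on the whole component $\Pi$ of $\{v_\infty>0\}$ containing $y$. As
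$v_\infty(0)=0$, the set $\pa\Pi$ meets the segment $[0,y]$. Since $\ell>0$ in
$\Pi$ and $\ell=0$ on $\pa\Pi$, the set $\Pi$ is the half-space $\{\ell>0\}$.
We have $d_\infty>0$ in $\Pi$ and $d_\infty=0$ on $\pa\Pi$. Translating $\Pi$
inward by $\ep/2$, we see that $Q_j$ is $\ep$-good for large $j$, a
contradiction. \qed

\subsection{Concluding remarks}
\begin{itemize}
\item The power $d(x)^n$ in the kernel of $T$ cannot be increased. In the slab
$0<x_n<1$ one has $(\rho')^2=1-c\rho^n$ with $c>0$, so that
$d|\nabla^2v|\approx d^n$, whereas $\psi$ may be taken affine near each face.
\item No Dini condition appears in Theorem \ref{th:1} because the error
$\rho-\sigma$ is controlled by a positive integrable kernel, rather than by a
singular integral. The boundary values of the derivatives of $v$ up to order
$n$ all come from the local expression $\sigma$.
\item Inequality (\ref{eq:Lp}) holds in every open set with thick complement,
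with $C=C(n,K,p)$. In particular,
$\|\nabla^2v\|_{L^p}\leq C\|\nabla^2\psi\|_{L^p}$ for $1\leq p\leq\infty$ and
every distance-like $\psi\in W^{2,1}_{\rm loc}$ with constant $K$.
\end{itemize}

\end{document}
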